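\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stm}[1]{\medskip\textbf{#1.}\ }
\newcommand{\pf}{\medskip\textit{Proof:}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\begin{document}

\title[A Tauberian proof of freezing]{A Tauberian proof of the exact asymptotics
of the freezing transition on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

We give a short proof of Webb's theorem on the Derrida--Spohn model of directed
polymers on a tree: the generating function of the partition function converges
to a traveling wave, the wave freezes at the critical temperature, and the
position of the front has logarithmic corrections at and below that temperature.
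One monotonicity argument gives convergence at all temperatures. It also gives
the Tauberian condition needed to read off the position from an identity of
Brunet--Derrida type. No barrier or ballot estimates are used, and the position
is found up to $o(1)$.

\section{Introduction}

The directed polymer of Derrida and Spohn \cite{DS} lives on a Cayley tree with
branching number $K\geq2$, whose bonds carry independent standard Gaussian
potentials. Let $\mathcal Z(t)$ be the partition function of paths of length $t$
at inverse temperature $\beta$. Its law is encoded in
$G_t(x)=\E\exp(-e^{-\beta x}\mathcal Z(t))$, which is determined by
\begin{equation}\label{eq:rec}
G_{t+1}(x)=\int\rho(y)G_t(x+y)^K\,dy,\qquad G_0(x)=\exp(-e^{-\beta x}),
\end{equation}
where $\rho$ is the standard Gaussian density. We allow $\beta=\infty$, with
$G_0=\mathbf 1_{[0,\infty)}$. In that case $G_t$ is the distribution function of
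the maximum of a branching random walk.

By a \emph{traveling wave of speed} $c\in\R$ we mean a measurable function
$w:\R\to[0,1]$, not assumed monotone, with $w(-\infty)=0$, $w(\infty)=1$ and
\begin{equation}\label{eq:wave}
w(x)=\int\rho(y)w(x+y+c)^K\,dy.
\end{equation}
Put $\lambda=\sqrt{2\log K}$, $m^\beta(t)=G_t^{-1}(\frac12)$ and
\[
c(\beta)=\begin{cases}
\frac\beta2+\frac{\log K}{\beta},&\beta<\lambda,\\
\lambda,&\beta\geq\lambda.
\end{cases}
\]

Our purpose is to prove the following three statements for all
$\beta\in(0,\infty]$. First, there is exactly one traveling wave $w$ of speed
$c(\beta)$ with $w(0)=\frac12$, and
\begin{equation}\label{eq:conv}
G_t(x+m^\beta(t))\longrightarrow w(x)\quad\text{uniformly on }\R
\end{equation}
(Theorems 3.3 and 4.2). In particular the limit is the same for all
$\beta\geq\lambda$, which is the freezing. Second, for some $A>0$ and as
$x\to\infty$,
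\begin{equation}\label{eq:tail}
1-w(x)\sim\begin{cases}
Ae^{-\beta x},&\beta<\lambda,\\
Axe^{-\lambda x},&\beta\geq\lambda
\end{cases}
\end{equation}
(Theorem 3.1). Third, for some constant $C_\beta\in\R$,
\begin{equation}\label{eq:pos}
m^\beta(t)=\begin{cases}
c(\beta)t+C_\beta+o(1),&\beta<\lambda,\\[2pt]
\lambda t-\frac1{2\lambda}\log t+C_\beta+o(1),&\beta=\lambda,\\[2pt]
\lambda t-\frac3{2\lambda}\log t+C_\beta+o(1),&\beta>\lambda
\end{cases}
\end{equation}
(Theorem 5.6). With $\mathcal O(1)$ in place of $C_\beta+o(1)$, these statements
are the main result of Webb \cite{Webb}.

Webb proves \eqref{eq:conv} separately for $\beta<\lambda$, $\beta=\infty$ and
$\lambda\leq\beta<\infty$, using branching random walk martingales and a maximum
principle. He takes \eqref{eq:tail} from Durrett and Liggett \cite{DL}. For the
logarithmic terms, which are the hardest part, he outlines a discrete version of
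Bramson's Brownian bridge analysis \cite{Bramson}.

The sharper form \eqref{eq:pos} is known as well. The logarithmic cases follow
from theorems on general branching random walks by A\"id\'ekon and Shi \cite{AS}
($\beta=\lambda$), Madaule \cite{Madaule} ($\lambda<\beta<\infty$) and
A\"id\'ekon \cite{Aidekon} ($\beta=\infty$). The first and last of these have
simpler proofs, by Boutaud and Maillard \cite{BM} and by Bramson, Ding and
Zeitouni \cite{BDZ}. At precision $\mathcal O(1)$ there are short proofs of the
coefficient $\frac32$ for the maximum \cite{Roberts,Mallein} and for the
KPP-equation \cite{HNRR}. All of these arguments introduce an absorbing barrier
and estimate a random walk or a heat equation in its presence. They then return
to the original problem through moment bounds, a spinal decomposition, or sub-
and supersolutions.

The proof below has none of these steps. We show that the distribution functions
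$G_t$ spread out as $t$ grows. This gives \eqref{eq:conv} for every $\beta$ at
once. It also shows that the lag $d_t$ of the front behind $c(\beta)t$ is
monotone, provided that the front is located by its mean. Next, the Laplace
transform of \eqref{eq:rec} telescopes. For $\beta\geq\lambda$ the result is
\[
\frac{\Gamma(1-z/\beta)}{z}=\sum_{t\geq0}e^{-(\lambda-z)^2t/2}\,e^{-zd_t}\,Q_t(z),
\qquad 0<z<\lambda,
\]
where $Q_t$ has a positive limit. If $\beta=\lambda$, the left side has a pole
at $\lambda$, and Karamata's theorem together with monotonicity gives
$e^{-\lambda d_t}\sim Ct^{-1/2}$. If $\beta>\lambda$, there is no pole. We
differentiate once, which brings down a factor $t$, and the same argument gives
$te^{-\lambda d_t}\sim Ct^{-1/2}$.

Most of the ingredients have a history. The spreading argument is that of
Kolmogorov, Petrovsky and Piskunov \cite{KPP}. Discrete time versions for
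Heaviside data are in \cite{Bachmann,Webb}, and the underlying facts on
log-concave kernels and dispersion are classical \cite{Karlin,LT}. Tightness is
obtained by the device of Dekking and Host \cite{DH}. The Laplace transform
approach to the tails of waves is due to Diekmann and Kaper \cite{DK}; see also
\cite{CC}.

The closest precursor is the work of Berestycki, Brunet and Derrida \cite{BBD},
which builds on \cite{BD}. The identity above is the discrete time form of their
relation, from which they derive the position of the front by a non-rigorous
singularity analysis. The relation has since been used rigorously by Brunet
\cite{Brunet}, who takes the position as known, and by Berestycki, Penington and
Tough \cite{BPT}, as one step in their study of a free boundary problem. The
idea of applying a Tauberian theorem to an exponential identity of this kind is
Novikov's \cite{Novikov}, in the setting of first passage times. Our
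contribution is to notice that the spreading argument applies to \eqref{eq:rec}
at every temperature and makes the lag monotone, and to use this to turn the
relation into a complete proof of \eqref{eq:pos}.

\section{Tools: a spreading lemma and the Laplace transform}

Throughout, $V$ is a standard Gaussian variable independent of everything else.
The letter $C$ denotes positive constants that may depend on $K$ and $\beta$ and
may change from line to line.

Each $G_t$ in \eqref{eq:rec} is a distribution function, continuous and strictly
increasing if $t\geq1$. Let $x_t(p)=\min\{x:G_t(x)\geq p\}$, $0<p<1$, be its
quantiles.

\stm{Lemma 2.1} For $0<p<p'<1$, the gap $x_t(p')-x_t(p)$ is nondecreasing in $t$.

\pf We show by induction on $t$ that for all $a,b\in\R$ and $h\geq0$,
\begin{equation}\label{eq:steep}
G_t(a)\geq G_{t+1}(b)\quad\Longrightarrow\quad G_t(a+h)\geq G_{t+1}(b+h).
\end{equation}
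The lemma follows by taking $a=x_t(p)$, $b=x_{t+1}(p)$ and $b+h=x_{t+1}(p')$.

Let $t=0$. If $\beta=\infty$, the hypothesis forces $G_0(a)=1$ and the
conclusion is clear. Otherwise $G_0(x+h)=G_0(x)^\theta$ with
$\theta=e^{-\beta h}\leq1$, and by Jensen's inequality
\[
G_1(b+h)=\E\,G_0(b+V)^{K\theta}\leq G_1(b)^\theta\leq G_0(a)^\theta=G_0(a+h).
\]

Now assume \eqref{eq:steep} for $t$, and let $G_{t+1}(a)\geq G_{t+2}(b)$. This
says that $\int\rho f\geq0$, where $f(y)=G_t(a+y)^K-G_{t+1}(b+y)^K$. So the set
$\{f\geq0\}$ is nonempty, and by \eqref{eq:steep} it is either $\R$ or a
half-line with left endpoint $y_0$. In the first case the conclusion is clear.
In the second, $e^{hy}f(y)\geq e^{hy_0}f(y)$ for all $y$, and so
\[
G_{t+1}(a+h)-G_{t+2}(b+h)=\int e^{hy-h^2/2}\rho(y)f(y)\,dy
\geq e^{hy_0-h^2/2}\int\rho f\geq0.
\]
This completes the induction. \done

We next separate the recursion into a linear part and a loss term. Set
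\[
q(u)=u-\frac{1-(1-u)^K}{K},\qquad 0\leq u\leq1.
\]
Since $q'(u)=1-(1-u)^{K-1}$ and $1-(1-u)^K\geq u$, the map $u\mapsto u-q(u)$ is
$1$-Lipschitz and
\begin{equation}\label{eq:q}
0<\frac{q(u)}u\leq\min\Big(Ku,\,1-\frac1K\Big),\qquad 0<u\leq1.
\end{equation}
Fix a speed $c$ and write
\[
u_t(x)=1-G_t(x+ct),\qquad \phi(z)=Ke^{z^2/2-cz},\qquad
\hat f(z)=\int_\R e^{zx}f(x)\,dx.
\]
For the rest of this section the initial data may be any measurable function
with values in $[0,1]$. The recursion reads
$u_{t+1}(x)=K\,\E\,(u_t-q(u_t))(x+c+V)$. Completing the square, we get for real
$z$
\begin{equation}\label{eq:tilt}
e^{zx}u_{t+1}(x)=\phi(z)\int\rho(y-x-c+z)\,e^{zy}\big(u_t(y)-q(u_t(y))\big)\,dy.
\end{equation}
Taking transforms in the recursion gives, whenever $\hat u_0(\re z)<\infty$,
\begin{equation}\label{eq:lap}
\hat u_{t+1}(z)=\phi(z)\big(\hat u_t(z)-R_t(z)\big),\qquad
R_t(z)=\int e^{zx}q(u_t(x))\,dx.
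\end{equation}

\stm{Lemma 2.2} Let $\gamma$ be real with $\phi(\gamma)=1$. If $u_t$ and
$\tilde u_t$ are two solutions and $h_t(x)=e^{\gamma x}|u_t(x)-\tilde u_t(x)|$,
then
\[
h_t(x)\leq\E\,h_0\big(x+(c-\gamma)t+\sqrt t\,V\big).
\]

\pf By \eqref{eq:tilt} and the Lipschitz bound,
$h_{t+1}(x)\leq\E\,h_t(x+c-\gamma+V)$. Iterate this inequality. \done

Beyond basic analysis, we shall quote only the following two textbook theorems.

\emph{Landau's theorem} \cite[Ch.~II, \S5]{Widder}. If $f\geq0$ and
$\int_0^\infty e^{zx}f(x)\,dx$ has a finite abscissa of convergence $\gamma$,
then this integral has no analytic continuation to a neighborhood of $z=\gamma$.

\emph{Karamata's theorem} \cite[Ch.~XIII, \S5]{Feller}. If $b_t\geq0$ and
$\sum_tb_te^{-st}\sim Ls^{-1/2}$ as $s\downarrow0$, with $0<L<\infty$, then
$\sum_{t\leq n}b_t\sim2L\sqrt{n/\pi}$ as $n\to\infty$.

\section{Asymptotics and uniqueness of traveling waves}

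In this section we study an arbitrary traveling wave. Existence will come out of
the convergence proof in Section 4.

\stm{Theorem 3.1} Let $w$ be a traveling wave of speed $c$. Then $c=c(\gamma)$
for some $\gamma\in(0,\lambda]$, and in particular $c\geq\lambda$. There are
$A>0$ and $B\in\R$ such that, as $x\to\infty$,
\[
e^{\gamma x}(1-w(x))=\begin{cases}
A+o(1),&\gamma<\lambda,\\
Ax+B+o(1),&\gamma=\lambda.
\end{cases}
\]

\pf The function $u=1-w$ is continuous by \eqref{eq:wave}, and it is a
stationary solution of \eqref{eq:tilt}. We first check that it has an
exponential moment. Choose $x_0$ with $u\leq\frac12$ on $(x_0,\infty)$, so that
$1-w^K\geq2u-u^2\geq\frac32u-\mathbf 1_{(-\infty,x_0]}$. Choose $\delta>0$ with
$\E e^{-\delta|c+V|}\geq\frac34$. The integrable functions
$\psi_N(x)=e^{\delta(N-|x-N|)}$ increase to $e^{\delta x}$ as $N\to\infty$ and
satisfy $\E\psi_N(x-c-V)\geq\frac34\psi_N(x)$. Hence \eqref{eq:wave} gives
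\[
\int\psi_Nu\geq\frac34\int\psi_N(1-w^K)
\geq\frac98\int\psi_Nu-\frac{e^{\delta x_0}}\delta.
\]
Letting $N\to\infty$ shows that $\hat u(\delta)<\infty$.

Let $\gamma=\sup\{z>0:\hat u(z)<\infty\}$ and $Q(z)=\int e^{zx}q(u(x))\,dx$. By
\eqref{eq:lap},
\[
\big(1-1/\phi(z)\big)\hat u(z)=Q(z),\qquad 0<\re z<\gamma.
\]
With \eqref{eq:q} this gives $1<\phi\leq K$ on $(0,\gamma)$, so $\gamma$ is
finite. For each $z\in(0,\gamma)$, \eqref{eq:tilt} shows that
$e^{zx}u(x)\leq\phi(z)\hat u(z)$. Since $q(u)\leq Ku^2$, it follows that $Q$ is
analytic in the wider strip $0<\re z<2\gamma$ and bounded on its closed
substrips. Thus $F=Q/(1-1/\phi)$ continues $\hat u$ meromorphically to that
strip. By Landau's theorem $\gamma$ is a pole of $F$, so it is the smallest
positive root of $\phi(z)=1$, that is, of $z^2-2cz+\lambda^2=0$. This means that
$\gamma\leq\lambda$ and $c=c(\gamma)$.

We have $|\phi(s+i\tau)|=\phi(s)e^{-\tau^2/2}$. So for small $\eta>0$ the strip
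$|\re z-\gamma|\leq\eta$ contains no other pole of $F$, and
$F=\mathcal O(e^{-\tau^2/2})$ there as $|\tau|\to\infty$. Fourier inversion and
a shift of the contour to $\re z=\gamma+\eta$ give
\[
u(x)=\frac1{2\pi i}\int_{\gamma-\eta+i\R}e^{-zx}F(z)\,dz
=-\operatorname*{Res}_{z=\gamma}\big(e^{-zx}F(z)\big)
+\mathcal O(e^{-(\gamma+\eta)x}).
\]
Finally, $1/\phi(z)=\exp\big((c-\gamma)(z-\gamma)-\frac12(z-\gamma)^2\big)$. If
$\gamma<\lambda$, then $c>\gamma$, the pole is simple and
$A=Q(\gamma)/(c-\gamma)$. If $\gamma=\lambda$, then $c=\gamma$, the pole is
double, $A=2Q(\lambda)$ and $B=-2Q'(\lambda)$. \done

The next lemma gives uniqueness for $c>\lambda$. It also recovers Webb's result
on general initial data at high temperature.

\stm{Lemma 3.2} Let $w$ be a traveling wave of speed $c=c(\gamma)$ with
$\gamma<\lambda$, and let $A$ be as in Theorem 3.1. Let $\tilde G_t$ solve the
recursion with measurable data $\tilde G_0:\R\to[0,1]$ such that
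$e^{\gamma x}(1-\tilde G_0(x))\to A$ as $x\to\infty$. Then
$\tilde G_t(x+ct)\to w(x)$ uniformly on every half-line $[a,\infty)$, and
uniformly on $\R$ if $\tilde G_0$ is nondecreasing.

\pf The function $h_0=e^{\gamma x}|\tilde G_0-w|$ is bounded and tends to $0$ at
$+\infty$. As $c>\gamma$, Lemma 2.2 gives the first claim. In the monotone case
$0\leq\tilde G_t(x+ct)\leq\tilde G_t(a+ct)$ for $x\leq a$, and the second claim
follows from $w(-\infty)=0$. \done

\stm{Theorem 3.3} Two traveling waves of the same speed are translates of each
other.

\pf Translate one of the waves $w,\tilde w$ so that they have the same constant
$A$. If $c>\lambda$, apply Lemma 3.2 with $\tilde G_0=\tilde w$. If $c=\lambda$,
Theorem 3.1 shows that $h=e^{\lambda x}|w-\tilde w|$ is bounded, with limit $0$
at $-\infty$ and some limit $b\geq0$ at $+\infty$. By Lemma 2.2,
\[
h(x)\leq\lim_{t\to\infty}\E\,h(x+\sqrt t\,V)=b/2\qquad\text{for all }x.
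\]
Letting $x\to\infty$ gives $b=0$, and then $h=0$. \done

\section{Convergence for all $\beta$}

We return to the initial data in \eqref{eq:rec}. Let $X_t$ have distribution
function $G_t$. The recursion says that
\begin{equation}\label{eq:max}
X_{t+1}\overset{d}{=}V+\max\big(X_t^{(1)},\dots,X_t^{(K)}\big),
\end{equation}
where the $X_t^{(i)}$ are independent copies of $X_t$. For finite $\beta$ the
variable $e^{-\beta X_0}$ is standard exponential, and for $\beta=\infty$ we
have $X_0=0$. Hence every $X_t$ is integrable and, with $z/\infty=0$,
\begin{equation}\label{eq:gamma}
\E e^{zX_0}=\Gamma(1-z/\beta),\qquad 0<z<\beta.
\end{equation}

\stm{Lemma 4.1} The increments $\E X_{t+1}-\E X_t$ are nondecreasing, and their
limit $c$ is at most $c(\beta)$.

\pf By \eqref{eq:max}, the increment equals
$\int_0^1\big(x_t(p^{1/K})-x_t(p)\big)\,dp$, which is nondecreasing by Lemma
2.1. For $0<z<\beta$, bounding a maximum of exponentials by their sum gives
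\[
e^{z\E X_t}\leq\E e^{zX_t}\leq(Ke^{z^2/2})^t\,\E e^{zX_0}.
\]
Therefore
$c=\lim\E X_t/t\leq\inf_{0<z<\beta}\big(\frac z2+\frac{\log K}z\big)=c(\beta)$.
\done

To compare different times, take $U$ uniform on $(0,1)$ and put
$Y_t=x_t(U)-x_t(\frac12)$. The distribution function of $Y_t$ is
$G_t(\,\cdot+m^\beta(t))$.

\stm{Theorem 4.2} The variables $Y_t$ converge almost surely and in $L^1$ to a
variable $Y$, and $Y_t\leq Y^+$ for all $t$. The distribution function $w$ of
$Y$ is a traveling wave of speed $c(\beta)$, and \eqref{eq:conv} holds.

\pf By Lemma 2.1, $Y_t$ is nonnegative and nondecreasing in $t$ on
$\{U\geq\frac12\}$, and nonpositive and nonincreasing on $\{U<\frac12\}$. A
median minimizes the mean absolute deviation, so
\[
\E|Y_t|\leq\E\big|X_t^{(1)}-X_t^{(2)}\big|
=2\big(\E\max(X_t^{(1)},X_t^{(2)})-\E X_t\big)\leq2(\E X_{t+1}-\E X_t)\leq2c.
\]
Monotone convergence now gives the first assertion.

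Since $m^\beta(t)=\E X_t-\E Y_t$, we get $m^\beta(t+1)-m^\beta(t)\to c$.
Subtracting $m^\beta(t)$ from \eqref{eq:max} and passing to the limit yields
$Y+c\overset d=V+\max_iY^{(i)}$, which is \eqref{eq:wave}. In particular $w$ is
continuous and strictly increasing. Convergence of distribution functions to a
continuous one is uniform, so \eqref{eq:conv} holds and $w(0)=\frac12$.

It remains to identify $c$. By Theorem 3.1, $c=c(\gamma)$ with
$\gamma\leq\lambda$. For $x\geq0$ we have $1-w(x)\geq\mathbb P(Y_0>x)$, which is
of order $e^{-\beta x}$ when $\beta$ is finite. So $\gamma\leq\beta$ as well,
and $c\geq c(\beta)$. Lemma 4.1 gives the opposite inequality. \done

Together with Section 3, this proves the first two statements of the
introduction.

\section{A Tauberian argument and lower order terms for $m^\beta(t)$}

From now on $c=c(\beta)$ and $\gamma=\min(\beta,\lambda)$, so that $\phi>1$ on
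$(0,\gamma)$ and $\phi(\gamma)=1$. Define
\[
d_t=ct-\E X_t+\E Y,\qquad a_t=e^{-\gamma d_t}.
\]
By Lemma 4.1, \emph{the sequence $a_t$ is nonincreasing}. By Theorem 4.2,
\begin{equation}\label{eq:ma}
m^\beta(t)=ct-d_t+o(1)=ct+\gamma^{-1}\log a_t+o(1).
\end{equation}
Our task is thus to find the asymptotics of $a_t$.

We begin by comparing $a_t$ with the loss term $R_t$ of \eqref{eq:lap}. By
\eqref{eq:conv} and \eqref{eq:ma}, $u_t(x-d_t)\to1-w(x)$. For $0<z<\gamma$ we
have $\E e^{zY_t}\leq\E e^{zY^+}<\infty$ by Theorem 3.1, so Markov's inequality
gives
\begin{equation}\label{eq:dom}
u_t(x-d_t)\leq\min(1,C_ze^{-zx})\qquad\text{for all $t$ and $x$.}
\end{equation}
Write
\[
R_t(z)=e^{-zd_t}Q_t(z),\qquad Q_t(z)=\int e^{zx}q(u_t(x-d_t))\,dx,
\]
and let $Q(z)=\int e^{zx}q(1-w(x))\,dx$ as before. Since $q(u)\leq Ku^2$,
dominated convergence shows that $Q_t\to Q$ and $Q_t'\to Q'$ uniformly on
$I=[\frac45\gamma,\gamma]$. The functions $Q_t$ and $Q$ are continuous and
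positive on $I$, and $d_t\geq d_0$. Hence, for all $t$ and all $z\in I$,
\begin{equation}\label{eq:R}
\begin{gathered}
a_t\leq CR_t(z),\qquad R_t(z)+|R_t'(z)|\leq Ca_t^{3/4},\\
|R_t'(z)|\leq C(1+|d_t|)R_t(z).
\end{gathered}
\end{equation}

\stm{Lemma 5.1} For $0<z<\gamma$,
\begin{equation}\label{eq:BD}
\sum_{t\geq0}\phi(z)^{-t}R_t(z)=\hat u_0(z)=\frac{\Gamma(1-z/\beta)}z.
\end{equation}

\pf By \eqref{eq:lap}, the sum over $t<n$ equals
$\hat u_0(z)-\phi(z)^{-n}\hat u_n(z)$. The last term tends to zero, because
$\phi(z)>1$ and $\hat u_n(z)$ is bounded by \eqref{eq:dom} and $d_n\geq d_0$.
The second equality is \eqref{eq:gamma}, as $z\hat u_0(z)=\E e^{zX_0}$. \done

All three regimes are obtained by letting $z\uparrow\gamma$ in \eqref{eq:BD}.

\stm{Lemma 5.2} If $\beta<\lambda$, then $a_t$ has a positive limit.

\pf Otherwise $a_t\downarrow0$. By \eqref{eq:R}, the left side of \eqref{eq:BD}
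is then $o(1/(\phi(z)-1))$ as $z\uparrow\beta$. This is $o(1/(\beta-z))$, since
$\phi'(\beta)=\beta-c\neq0$. But the right side is asymptotic to $1/(\beta-z)$.
\done

For the rest of the section let $\beta\geq\lambda$, so that $c=\gamma=\lambda$.
We write $z=\lambda-\eps$ with $\eps>0$ small, and then $\phi(z)=e^{\eps^2/2}$.
We shall discard the times in $N_\eps=\{t:a_t<\eps^6\}$. Since
$\sum_t(1+t)e^{-\eps^2t/2}\leq C\eps^{-4}$, we have
\begin{equation}\label{eq:N}
\sum_{t\in N_\eps}(1+t)e^{-\eps^2t/2}a_t^{3/4}\leq C,\qquad\text{while}\quad
|d_t|\leq C\log\frac1\eps\quad\text{for }t\notin N_\eps.
\end{equation}

\stm{Lemma 5.3} Let $k\in\{0,1\}$, and suppose that
\[
S_k(\eps):=\eps\sum_{t\geq0}t^ke^{-\eps^2t/2}R_t(\lambda-\eps)\longrightarrow
D\in(0,\infty)\qquad\text{as }\eps\downarrow0.
\]
Then $a_t\sim\kappa\,t^{-k-1/2}$, where $\kappa=D/(\sqrt{2\pi}\,Q(\lambda))$.

\pf Let $\delta>0$. By \eqref{eq:N}, there is a $T$ such that the ratio
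$R_t(\lambda-\eps)/a_t=e^{\eps d_t}Q_t(\lambda-\eps)$ is within $\delta$ of
$Q(\lambda)$ for all small $\eps$ and all $t\geq T$ outside $N_\eps$. By
\eqref{eq:R} and \eqref{eq:N}, the other times contribute $\mathcal O(\eps)$ to
$S_k(\eps)$, and this remains true if $R_t$ is replaced by $a_t$. As $\delta$ is
arbitrary,
\[
\sum_{t\geq0}t^ka_te^{-\eps^2t/2}\sim\frac D{Q(\lambda)\,\eps}.
\]
Karamata's theorem with $s=\eps^2/2$ gives
$\sum_{t\leq n}t^ka_t\sim2\kappa\sqrt n$. Since $a_t$ is nonincreasing,
\begin{align*}
(\theta-1)\theta^kn^{k+1}a_n&\geq\sum_{n<t\leq\theta n}t^ka_t
\sim2\kappa(\sqrt\theta-1)\sqrt n&&\text{for }\theta>1,\\
(1-\theta)\theta^kn^{k+1}a_n&\leq\sum_{\theta n<t\leq n}t^ka_t
\sim2\kappa(1-\sqrt\theta)\sqrt n&&\text{for }0<\theta<1.
\end{align*}
Let $n\to\infty$ and then $\theta\to1$. \done

\stm{Lemma 5.4} If $\beta=\lambda$, then $S_0(\eps)\to1$.

\pf By \eqref{eq:BD}, $S_0(\eps)=\eps\,\Gamma(\eps/\lambda)/(\lambda-\eps)$. \done

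\stm{Lemma 5.5} If $\lambda<\beta\leq\infty$, then $S_1(\eps)$ has a limit
$D\in(0,\infty)$.

\pf Now $\hat u_0$ is analytic near $\lambda$. By \eqref{eq:R} we may
differentiate \eqref{eq:BD} term by term at $z=\lambda-\eps$, which gives
\begin{equation}\label{eq:diff}
S_1(\eps)=\hat u_0'(z)-\sum_{t\geq0}e^{-\eps^2t/2}R_t'(z).
\end{equation}
We bound the last sum using \eqref{eq:R} and \eqref{eq:N}. The times in $N_\eps$
contribute $\mathcal O(1)$. At the other times
$|R_t'(z)|\leq C\log(1/\eps)R_t(z)$, so by \eqref{eq:BD} they contribute at most
$C\log(1/\eps)\,\hat u_0(z)$ in absolute value. Thus
$S_1(\eps)\leq C\log(1/\eps)$. On the other hand, keeping only the terms
$t\leq n$ in the definition of $S_1$ and using $a_n\leq a_t\leq CR_t(z)$, we get
for large $n$
\[
n^{3/2}a_n\leq CS_1(n^{-1/2})\leq C\log n.
\]
It follows that $\sum_ta_t^{3/4}<\infty$. By \eqref{eq:R}, dominated convergence
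now applies in \eqref{eq:diff}, and
\[
S_1(\eps)\longrightarrow D:=\hat u_0'(\lambda)-\sum_{t\geq0}R_t'(\lambda)\in\R.
\]

It remains to show that $D>0$. Identity \eqref{eq:lap} holds near $\lambda$,
where $\phi(\lambda)=1$ and $\phi'(\lambda)=0$. Hence
$\hat u_{t+1}'(\lambda)=\hat u_t'(\lambda)-R_t'(\lambda)$, and
$D=\lim_t\int xe^{\lambda x}u_t(x)\,dx$. By \eqref{eq:dom},
$u_t(x)\leq Ca_t^{3/4}e^{-3\lambda x/4}\to0$. As $u_t\leq1$, the negative
half-line does not contribute to the limit, so
\[
D=\lim_{t\to\infty}J_t,\qquad J_t=\int x^+e^{\lambda x}u_t(x)\,dx.
\]
Put $\eta_t=\min(Ku_t(0),1-\frac1K)$. These numbers are summable, since
$u_t(0)\leq Ca_t^{3/4}$. As $u_t$ is nonincreasing, \eqref{eq:q} gives
$q(u_t)\leq\eta_tu_t$ on $[0,\infty)$. Integrate \eqref{eq:tilt}, with
$z=c=\lambda$, against $x^+$ and use $\E(y+V)^+\geq y^+$:
\[
J_{t+1}\geq\int y^+e^{\lambda y}\big(u_t(y)-q(u_t(y))\big)\,dy\geq(1-\eta_t)J_t.
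\]
Since $u_1>0$, we conclude that $D\geq J_1\prod_{t\geq1}(1-\eta_t)>0$. \done

\stm{Theorem 5.6} The expansion \eqref{eq:pos} holds for every
$\beta\in(0,\infty]$.

\pf By Lemmas 5.2--5.5, $a_t$ is asymptotic to a positive multiple of $1$,
$t^{-1/2}$ or $t^{-3/2}$, according as $\beta<\lambda$, $\beta=\lambda$ or
$\beta>\lambda$. Insert this into \eqref{eq:ma}. \done

\section{Concluding remarks}

By the continuity theorem for Laplace transforms, \eqref{eq:conv} and
\eqref{eq:pos} show that for finite $\beta$ the variables
\[
t^{\alpha\beta/\lambda}e^{-\beta c(\beta)t}\mathcal Z(t)
\]
converge in law to a positive finite limit. Here $\alpha$ is $0$, $\frac12$ or
$\frac32$ in the three regimes.

At the critical point the proof also identifies the constant. There $D=1$ and
$A=2Q(\lambda)$, so $Ae^{\lambda C_\lambda}=\sqrt{2/\pi}$. This agrees with the
constant found by A\"id\'ekon and Shi \cite{AS}.

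The link with Novikov's method is as follows. For $z=c=\lambda$, equation
\eqref{eq:tilt} describes a centered Gaussian random walk that is killed at time
$t$ and position $y$ with probability $q(u_t(y))/u_t(y)$. The mass killed at
time $t$ is $R_t(\lambda)$, and \eqref{eq:BD} is Wald's exponential identity for
the killing time. The exponent $\frac32$ is then the usual one for the density
of a first passage time.

Finally, the argument makes use of the model in Lemma 2.1, through the Gaussian
kernel and the form of $G_0$. The works \cite{Aidekon,AS,BM,BDZ,Madaule} allow
much more general displacements and describe the limits through the derivative
martingale. We make no claim to recover those results.

\end{document}
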